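\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Hopf's Lemma and the Strong Maximum Principle]{When Hopf's Lemma follows from the Strong Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study supersolutions to $\dv\nabla L(\nabla u)=0$, where the strictly convex Lagrangian $L$ need not be symmetric, smooth or elliptic. Let the restriction $f$ of $L$ to the normal ray have power-like growth. The Strong Maximum Principle implies Hopf's Lemma in $C^{1,\alpha}$ domains, for all $L$ with this restriction, if and only if $f$ satisfies a condition of Brjuno type. For regular $f$, the optimal requirement on the boundary is Dini's condition on the \emph{square root} of its modulus. Hopf's Lemma can fail in a ball, while the Strong Maximum Principle holds, for a Lagrangian of quadratic growth that is smooth and elliptic outside the origin.
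\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$, and let $L:\R^N\to[0,+\infty)$ be strictly convex, with $L(0)=0$. On a connected open set $\Omega\subset\R^N$ we consider continuous supersolutions to
\begin{equation}\label{eq}
\dv\nabla L(\nabla u)=0.
\end{equation}
Let $\omega$ be a modulus, that is, a continuous, concave and increasing function with $\omega(0)=0$. We say that $\Omega$ satisfies the interior $\omega$-condition at $z\in\partial\Omega$, with inner normal $\nu$, if
$$\{(x,y)\in\R^{N-1}\times\R:\ M|x|\omega(|x|)<y<\delta\}\subset\Omega$$
for some $M,\delta>0$, in orthonormal coordinates $X=(x,y)$ in which $z=0$ and $\nu=(0,1)$. The choice $\omega(r)=r$ gives the interior ball condition. We compare two properties of $L$.\\

{\it Hopf's Lemma (for the normal $\nu$ and the modulus $\omega$):\\
Whenever $\Omega$ satisfies the interior $\omega$-condition at $z$ with inner normal $\nu$, and $u$ is a supersolution with $u>u(z)$ in $\Omega$, there is $\sigma>0$ such that
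\begin{equation}\label{hopf}
u(X)\geq u(z)+\sigma\langle\nu,X-z\rangle-o(|X-z|)\quad\mbox{as }X\to z,\ X\in\Omega.
\end{equation}}

{\it The Strong Maximum Principle:\\
A supersolution having an interior minimum point is constant.}\\

For uniformly elliptic equations both properties come from one barrier \cite{h1,h2,o}, and the optimal requirement on $\omega$ is Dini's condition $\int_0\omega(r)\,dr/r<\infty$; see \cite{w,an1} and the survey \cite{an2}. Barriers have also been the main tool for degenerate equations \cite{bd,hl,ps,v}. The Strong Maximum Principle was characterized by Cellina \cite{c2} for radial Lagrangians, and by Goncharov and Santos \cite{gs} for functions of a gauge. Hopf's Lemma is known for a class of radial Lagrangians in Dini domains \cite{ms}, and for functions of a smooth, uniformly convex gauge \cite{crs,mrs}.

Bertone, Cellina and Marchini \cite{bcm} pointed out that, without rotational symmetry, the two properties may require different arguments. They considered $\sum_i g_i(u_{x_i}^2)u_{x_ix_i}=0$, and in particular
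\begin{equation}\label{eqg}
\sum_{i=1}^{N-1}u_{x_ix_i}+g(u_{x_N}^2)u_{x_Nx_N}=0.
\end{equation}
For $g(t)=|\ln t|^{-k}$, their results give the Strong Maximum Principle when $k\leq2$, but Hopf's Lemma only when $k\leq1$; for $k>2$ they give a $C^1$ domain where the lemma fails. This leaves the question whether Hopf's Lemma is really stronger than the Strong Maximum Principle and, if so, what separates them.

We show that it is stronger, and that the difference is governed by the function of one variable $f(s)=L(s\nu)$. Set
$$\D(s,t)=f(s)-f(t)-f'(t)(s-t)$$
and, for $0<\alpha\leq1$,
\begin{equation}\label{B}
\mathcal B_\alpha(\sigma)=\inf\sum_{j=0}^\infty\frac1{(1+\alpha)^j}\ln\frac{f(\sigma)}{\D(\sigma_j,\sigma_{j+1})},
\end{equation}
where the infimum is taken over the sequences $\sigma=\sigma_0>\sigma_1>\dots$ \emph{having a positive limit}. The series has the form of Brjuno's series in the theory of small divisors \cite{b}. It is large when $f$ is extremely close to a piecewise affine function.

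In section 3 we prove, for $f$ of power-like growth, that the Strong Maximum Principle implies Hopf's Lemma for $\omega(r)=r^\alpha$ as soon as $\mathcal B_\alpha$ is bounded near zero. If $s^2f''\geq cf$, it implies Hopf's Lemma for every modulus with
\begin{equation}\label{half}
\int_0^1\frac{\sqrt{\omega(r)}}{r}\,dr<\infty.
\end{equation}
No further structure is required of $L$ away from the ray, so an explicit barrier is not available. We use instead horizontal translates of minimizers, which are estimated by Jensen's inequality. In section 4 we prove that both conditions are necessary for one Lagrangian with the given restriction $f$; hence they cannot be weakened. They need not be necessary for an individual Lagrangian, as the radial case shows.

In section 5 we construct a Lagrangian of quadratic growth, smooth and elliptic outside the origin, and a positive solution in a ball with vanishing normal derivative at a boundary zero. Such behaviour is known for linear equations with rough coefficients (see \cite{an2}); here the equation is autonomous. In section 6 we return to (\ref{eqg}) and show that, for monotone doubling $g$, both properties are equivalent to $\int_0\sqrt{g(t)}\,dt/t=\infty$.

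\section{Preliminary results}

The following hypothesis is in force throughout.\\

{\it Assumption (L): $L:\R^N\to[0,+\infty)$ is strictly convex, $L(0)=0$, and $L(p)/|p|\to\infty$ as $|p|\to\infty$.}\\

Once $\nu$ is fixed, we write $X=(x,y)$ and $p=(p',p_N)$, with $\nu=(0,1)$, and we set $f(s)=L(s\nu)$. The ball of radius $\rho$ about the origin of $\R^{N-1}$ is $B'_\rho$. Derivatives of convex functions of one variable are right derivatives.

\begin{definition}
Let $Q$ be a bounded Lipschitz open set, and let $u\in W^{1,1}(Q)$ be such that $J(u)=\int_QL(\nabla u)$ is finite. We call $u$ a supersolution on $Q$ if $J(u+\eta)\geq J(u)$ for every $\eta\geq0$ in $W^{1,1}_0(Q)$, and a subsolution if the same holds for every $\eta\leq0$. A supersolution (subsolution) in an open set $\Omega$ is a function having this property on every such $Q\Subset\Omega$.
\end{definition}

By convexity, this includes the weak supersolutions of \cite{bcm}. Likewise, a Lipschitz function $u$ is a supersolution if there is a bounded field $q\in\partial L(\nabla u)$ with $\dv q\leq0$, and a subsolution if there is one with $\dv q\geq0$. Both classes are invariant under translations, addition of constants, and the dilations $u\mapsto\lambda u(\cdot/\lambda)$. By (L), every Lipschitz boundary datum has a unique minimizer.

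\begin{lemma}\label{comp}
If $v$ is a subsolution and $u$ a supersolution on $Q$, and $v\leq u$ on $\partial Q$, then $v\leq u$ in $Q$.
\end{lemma}

\proof
Test with $\pm(v-u)^+/2$. On $\{v>u\}$, the energy of $(u+v)/2$ is at least that of $u$ and at least that of $v$. Strict convexity gives $\nabla(v-u)^+=0$.
\endproof

We shall use a classical consequence \cite{c1}, \cite[Chapter 1]{g}: a $C^2$ datum on a ball satisfies the bounded slope condition, so that its minimizer is Lipschitz, with a constant \emph{independent of $L$}.

For $w\in W^{1,1}(B'_\rho\times I)$, let $\sup w(\cdot,y)$ denote the essential supremum of the trace of $w$ at height $y$.

\begin{lemma}\label{trans}
Let $u$ be continuous. Suppose that, for each $|x_0|\leq R+\rho$, we have $u(x_0+x,y)\geq w(x,y)$ a.e. in $B'_\rho\times I$. Then $u(x,y)\geq\sup w(\cdot,y)$ for $|x|\leq R$ and $y\in I$.
\end{lemma}

\proof
Fix $y$. For a.e. $\xi\in B'_\rho$, the inequality $u(x_0+\xi,y)\geq w(\xi,y)$ holds for a countable dense set of $x_0$, hence for all $x_0$. Take $x_0=x-\xi$.
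\endproof

\begin{lemma}\label{corner}
Let $\sigma>0$. No continuous supersolution near the origin satisfies $u(0)=0$ and $u(X)\geq\sigma y^+-o(|X|)$. In particular, if Hopf's Lemma holds for all normals and some modulus, then the Strong Maximum Principle holds.
\end{lemma}

\proof
Since $2f(\sigma/2)<f(0)+f(\sigma)$, for large $R$ the function $\sigma y^+$ is not minimal on $B'_R\times(-1,1)$. Let $W$ be the minimizer with this datum. Then $W\geq\sigma y^+$, and $\sup W(\cdot,0)>0$, since otherwise $W$ would be affine on both halves of the cylinder. Comparing $u$ with the horizontal translates of $\lambda W(\cdot/\lambda)-o(\lambda)$, we get from Lemma \ref{trans} that $u(0)\geq\lambda\sup W(\cdot,0)-o(\lambda)>0$ for small $\lambda$, a contradiction. For the last statement, apply Hopf's Lemma in a ball that is contained in $\{u>\min u\}$ and touches $\{u=\min u\}$.
\endproof

\begin{lemma}\label{ext}
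A Lipschitz function $w\geq0$ that is a subsolution in $\{w>0\}$ is a subsolution.
\end{lemma}

\proof
Given $\eta\leq0$, the function $v=\max\{w+\eta,\min\{w,\varepsilon\}\}\leq w$ differs from $w$ only in $\{w>\varepsilon\}$. Hence $J(w)\leq J(v)\leq J(w+\eta)+\int_{\{0<w<\varepsilon\}}L(\nabla w)$. Let $\varepsilon\to0$.
\endproof

The Strong Maximum Principle will enter our proofs only through the following property.\\

{\it Property (P): for every $\varepsilon>0$ there is a Lipschitz subsolution $w$ in the slab $\{|y|<1/2\}$, such that $0\leq w\leq\varepsilon$, $w=0$ for $|x|\geq1$, and the profile $\phi(y)=\max_xw(x,y)$ is strictly increasing.}\\

Comparison with affine functions of $y$ shows that $\phi$ is convex. Thus $\phi'>0$ on $(-1/2,1/2)$, and $\phi'(0)\leq2\varepsilon$.

\begin{lemma}\label{P}
The Strong Maximum Principle implies (P) for every $\nu$.
\end{lemma}

\proof
Let $w$ be the minimizer in the unit ball with a smooth non-zero datum, having values in $[0,\varepsilon]$ and vanishing for $y\leq1/2$. It is positive in the ball. Extend it by zero and apply Lemma \ref{ext}. For $y<y_1\leq1/2$, comparison gives $w\leq\phi(y_1)(y+1)/(y_1+1)<\phi(y_1)$.
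\endproof

The next lemma shows that, when the slope of the profile varies slowly, $L$ is controlled in a cone around the normal ray. Set $c_N=3^{-N}/32$.

\begin{lemma}\label{cone}
Let $w$ be as in (P), and suppose that $\sigma/4\leq\phi'\leq\sigma$ on an interval $(y_0,y_1)\Subset(-1/2,1/2)$ of length $d$. Then
\begin{equation}\label{cn}
L(s\theta,s)\leq2f(2\sigma)\quad\mbox{for }0\leq s\leq\sigma,\ |\theta|\leq c_Nd.
\end{equation}
\end{lemma}

\proof
Let $W$ be the minimizer on $Q=B'_3\times(y_0,y_1)$ with datum
$$W_0(y)=\max\{\phi(y_0),\ \phi(y_1)-2\sigma(y_1-y)\}.$$
Then $W\geq W_0$, and the mean of $L(\nabla W)$ is at most $f(2\sigma)$. Since $W_0=\phi$ at $y_0$ and $y_1$, we have $W\geq w(\cdot-x_0,\cdot)$ for all $|x_0|\leq2$. Hence $W\geq\phi(y)$ for $|x|\leq1$. As $\phi-W_0\geq\frac\sigma4\min\{y-y_0,y_1-y\}$, the mean $m$ of $W-W_0$ on $Q$ is at least $3^{1-N}\sigma d/16=6c_N\sigma d$.

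Let $e\in\R^{N-1}$ be a unit vector. The weight $1-\langle e,x\rangle/3$ has mean $1$ and values in $[0,2]$. Integrating by parts, we see that the weighted mean of $\nabla W$ is $(me/3,s_0)$, where $s_0=(\phi(y_1)-\phi(y_0))/d\in[\sigma/4,\sigma]$. By Jensen's inequality, $L(me/3,s_0)\leq2f(2\sigma)$. This bound holds also at $0$ and at $2\sigma\nu$. The convex hull of all these points contains the cone in (\ref{cn}).
\endproof

\section{A sufficient condition for Hopf's Lemma to follow from the Strong Maximum Principle}

We consider two conditions on the restriction $f$ of $L$ to the normal ray.\\

{\it Assumption (R): there are $1<m_1\leq m_2$ such that $m_1f(s)\leq sf'(s)\leq m_2f(s)$ for $0<s\leq1$.\\

Condition $(B_\alpha)$: the function $\mathcal B_\alpha$ defined in (\ref{B}) is bounded near zero.}\\

Under (R), $f(s)/s^{m_1}$ is non decreasing and $f(s)/s^{m_2}$ is non increasing on $(0,1]$. Notice that all the terms in (\ref{B}) are non negative.

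\begin{theorem}[Hopf's Lemma]\label{suff}
Let $L$ satisfy (L) and the Strong Maximum Principle, or only (L) and (P). Let $f(s)=L(s\nu)$ satisfy (R). Then Hopf's Lemma holds for $\nu$ and $\omega$ in each of the following cases:

i) $\omega(r)=r^\alpha$, and $f$ satisfies $(B_\alpha)$;

ii) $\omega$ satisfies (\ref{half}), and $f''\geq cf/s^2$ on $(0,1)$, in the sense of measures, for some $c>0$.
\end{theorem}

Together with Lemma \ref{corner}, this gives:

\begin{corollary}\label{equiv}
If (R) and one of i), ii) hold on every ray, then the Strong Maximum Principle is equivalent to the validity of Hopf's Lemma for $\omega$ and all normals.
\end{corollary}

\begin{remark}
Under (R), the bound $f''\geq cf/s^2$ implies $(B_\alpha)$ for every $\alpha$: take $\sigma_j=\sigma(1+2^{-j})/2$. So does the bound $f''\leq Cf/s^2$: take $f'(\sigma_j)=f'(\sigma)(1+2^{-j})/2$. In both cases $\D(\sigma_j,\sigma_{j+1})\geq c'4^{-j}f(\sigma)$.
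\end{remark}

For example, Corollary \ref{equiv} applies to $\sum_ig_i(u_{x_i}^2)u_{x_ix_i}=0$ whenever the $g_i$ are non decreasing, positive on $(0,+\infty)$, and satisfy $g_i(2t)\leq Cg_i(t)$. It also applies to every strictly convex $L\geq 0$ that is positively homogeneous of degree $m>1$. There the Strong Maximum Principle is known \cite{dt}, so that Hopf's Lemma holds under (\ref{half}), with no assumption on the smoothness or on the curvature of the level sets of $L$.\\

Let $u$ and $\Omega$ be as in Hopf's Lemma, with $z=0$ and $u(z)=0$. Replace $\omega$ by a large multiple of itself, and set $\psi(r)=r\omega(r)$. For small $r_0$ we then have $\omega(r_0)\leq1/4$ and
$$\{|x|\leq2r,\ \psi(r)\leq y\leq r_0\}\subset\Omega\quad\mbox{for }0<r\leq r_0.$$
For $\sigma>0$ and $r\leq r_0$, we denote by $S(\sigma,r)$ the statement
$$u(x,y)\geq\sigma\,(y-\psi(r))\quad\mbox{for }|x|\leq r,\ \psi(r)\leq y\leq r.$$
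It remains true when $\sigma$ is decreased. Since $u>0$, inequality (\ref{hopf}) follows if
\begin{equation}\label{goal}
\mbox{$S(\sigma_*,\rho_j)$ holds for some $\sigma_*>0$ and some $\rho_j\downarrow0$ with $\psi(\rho_j)/\rho_{j+1}\to0$.}
\end{equation}
The next three lemmas allow us to decrease $r$ at the price of decreasing $\sigma$.

\begin{lemma}\label{slide}
Assume $S(\sigma,r)$, and set $a=\psi(r)$. Let $r',Y\leq r/2$, and let $\sigma'Y\leq\sigma(Y-a)$. Let $w$ be a subsolution on $Q=B'_{r'/2}\times(0,Y)$ such that
$$w\leq\sigma(y-a)^+\mbox{ on }\partial Q,\qquad\sup w(\cdot,y)\geq\sigma'y-\varepsilon\mbox{ for }0<y<Y,$$
where $\varepsilon\geq0$. Then the inequality $S(\sigma',r')$ holds up to an additive error $\varepsilon$.
\end{lemma}

\proof
Set $\tilde u(x,y)=u(x,y+\psi(r'))$. For $|x|\leq2r'$ and $0\leq y\leq r-\psi(r')$ we have $\tilde u\geq\sigma(y-a)^+$. Thus $\tilde u$ lies above the translates of $w$ by $|x_0|\leq3r'/2$. By Lemma \ref{trans}, $\tilde u\geq\sigma'y-\varepsilon$ for $|x|\leq r'$ and $0<y<Y$. For $y\geq Y$ we have $\sigma(y-a)\geq\sigma'y$.
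\endproof

\begin{lemma}\label{coarse}
Assume $S(\sigma,r)$. Let $w$ be as in (P), with $\phi'\leq\sigma/2$ on the interval $(y_0,y_0+8\omega(r))\Subset(-1/2,1/2)$. Then $S(\phi'(y_0),r/2)$ holds.
\end{lemma}

\proof
Let $\lambda=r/4$. Apply Lemma \ref{slide} to $\lambda[w(x/\lambda,y_0+y/\lambda)-\phi(y_0)]$, with $r'=r/2$, $Y=2a$ and $\varepsilon=0$. This function is non positive on the bottom and on the side of $Q$, and is at most $\sigma Y/2=\sigma(Y-a)$ on the top. The bound from below follows from the convexity of $\phi$.
\endproof

Set $\Delta_hf(s)=f(s+h)+f(s-h)-2f(s)$.

\begin{lemma}\label{fine}
Let $0<4Nh<s$ and $0<\gamma\leq1$. Suppose that $f(2s)\leq E$, and that $L(s\theta,s)\leq E$ for $|\theta|\leq\gamma$. If $r'\leq r/2$ and
\begin{equation}\label{push}
\gamma\,r'\,\Delta_hf(s)>8NE\,\psi(r),
\end{equation}
then $S(s+4Nh,r)$ implies $S(s-4Nh,r')$.
\end{lemma}

\proof
a) Set $\sigma=s+4Nh$, $\sigma'=s-4Nh$, $a=\psi(r)$ and $\Delta=\Delta_hf(s)$. Set also $Y=\sigma a/h$ and $t=2N\sigma a$. By convexity $\Delta\leq Eh/s\leq E$. Hence (\ref{push}) gives $Y\leq2aE/\Delta\leq r'$ and $8Na/r'<\gamma$. Let $w$ be the minimizer on $B'_{r'/2}\times(0,Y)$ with datum
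$$w_0=sy+t\,(1-2|x|/r').$$
We have $|\nabla_xw_0|\leq8Nsa/r'$. By convexity and (\ref{push}),
$$L(\nabla w_0)\leq f(s)+\frac{8Na}{\gamma r'}E<f(s)+\Delta.$$

b) Let $\overline w(y)$ be the mean of $w(\cdot,y)$. Since $w=sy$ on the side of the cylinder, the mean of $\nabla w(\cdot,y)$ is $\overline w'(y)\nu$ for a.e. $y$. Jensen's inequality and the minimality of $w$ give
\begin{equation}\label{jen}
\int_0^Y\big(f(\overline w')-f(s)\big)\,dy<Y\Delta.
\end{equation}
At $y=0$ and $y=Y$ we have $\overline w-sy=t/N=2\sigma a$. We claim that $\overline w-sy>\sigma a$ on $[0,Y]$. Otherwise equality holds at some $y\in(0,Y)$. Since $\sigma a=hY$, the integral in (\ref{jen}) is then at least
$$y\Big[f\Big(s-\frac{hY}y\Big)-f(s)\Big]+(Y-y)\Big[f\Big(s+\frac{hY}{Y-y}\Big)-f(s)\Big].$$
By the monotonicity of difference quotients this is at least $Y\Delta$, a contradiction.

c) Set $\varphi(y)=\sup w(\cdot,y)$. Then $sy+\sigma a<\varphi(y)\leq sy+t$ and $\varphi(0)=t$. For $y\geq Y/2$ we have $\varphi(y)-\sigma'y>2NhY=\varphi(0)$. Hence, given $\varepsilon>0$, there is $y_0\in[0,Y/2]$ at which $\varphi(y)-\sigma'y$ is within $\varepsilon$ of its infimum on $[0,Y]$. Consider
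$$\tilde w(x,y)=w(x,y_0+y)-\varphi(y_0),\qquad0<y<Y'=Y-y_0.$$
Then $\sup\tilde w(\cdot,y)\geq\sigma'y-\varepsilon$. On the bottom, $\tilde w\leq0$. On the side, $\tilde w\leq sy-\sigma a$. On the top, $\tilde w\leq sY'+t-\sigma a\leq\sigma(Y'-a)$, because $4NhY'\geq t$. Finally, $(\sigma-\sigma')Y'\geq\sigma a$. Apply Lemma \ref{slide} to $\tilde w$, and let $\varepsilon\to0$.
\endproof

\proof[Proof of Theorem \ref{suff}]
Set $r_k=2^{-k}r_0$ and $\theta_k=\sqrt{\omega(r_k)}$. In both cases, $\sum_k\theta_k\to0$ as $r_0\to0$. In a), b) and c) we prove the following claim.\\

{\it There are $A$ and $\overline\sigma>0$, independent of $r_0$, with this property. If $\sigma\leq\overline\sigma$, $0<d\leq1/8$, and both $S(\sigma,r_i)$ and (\ref{cn}) hold, then either (\ref{goal}) holds, or there is $l\geq i$ such that
\begin{equation}\label{alt}
S(\sigma/2,r_l)\mbox{ holds}\quad\mbox{and}\quad d\leq A(\theta_i+\dots+\theta_l)^2.
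\end{equation}}

We take $\overline\sigma\leq1/2$. Lemma \ref{fine} is available for every $s\leq\sigma$, with $E=2f(2\sigma)$ and $\gamma=c_Nd$. By (R), $E\leq Cf(\sigma/2)$.\\

a) Consider case ii). For $\sigma/2\leq s\leq\sigma$ and $h\leq s/4$ we have $\Delta_hf(s)\geq c'Eh^2/\sigma^2$. So, if $A$ is large, (\ref{push}) holds with $r=r_k$, $r'=r_{k+1}$ and
$$8Nh=\frac\sigma2\,\theta_k\sqrt{A/d}.$$
Applying Lemma \ref{fine} repeatedly, we obtain $S(\sigma/2,r_l)$ for every $l\geq i$ such that $A(\theta_i+\dots+\theta_{l-1})^2\leq d$. If all $l$ have this property, (\ref{goal}) holds. Otherwise the largest such $l$ satisfies (\ref{alt}).\\

b) Consider case i), and set $\kappa=1/(1+\alpha)$. By $(B_\alpha)$ and (R), there is a sequence $\sigma=\sigma_0>\sigma_1>\dots$, with limit $\sigma_*>0$, such that the numbers $\delta_j=\D(\sigma_j,\sigma_{j+1})/E\leq1$ satisfy $\sum\kappa^j\ln(1/\delta_j)\leq C$. Here and below, $C$ does not depend on $\sigma$, $d$ or $r_0$.

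We have $E\delta_j=\int_{(\sigma_{j+1},\sigma_j)}(\sigma_j-\tau)\,df'(\tau)$. Since $\sigma f'(\sigma)\leq E$, the points $\tau>\sigma_j-\sigma\delta_j/2$ contribute at most one half of this integral. Hence the interval $I_j=[\sigma_{j+1},\sigma_j-\sigma\delta_j/2]$ has $df'$-measure at least $E\delta_j/(2\sigma)$. Set $h_j=\sigma\delta_j\delta_{j+1}/(16N)$, and cover $I_j$ by at most $2\sigma/h_j$ intervals of length $h_j$ centered in $I_j$. One of them, centered at $s_j$, has measure at least $E\delta_jh_j/(4\sigma^2)$. From $\Delta_hf(s)=\int(h-|\tau-s|)^+\,df'(\tau)$ we get
$$\Delta_{h_j}f(s_j)\geq\varepsilon_jE,\qquad\varepsilon_j=\frac{\delta_jh_j^2}{8\sigma^2},\qquad\sum_j\kappa^j\ln\frac1{\varepsilon_j}\leq C.$$
Moreover, $s_0+4Nh_0\leq\sigma$ and
$$s_j-4Nh_j\geq\sigma_{j+1}-\sigma\delta_{j+1}/4\geq s_{j+1}+4Nh_{j+1}>\sigma_*.$$

c) If $d\leq A\omega(r_i)$, then (\ref{alt}) holds with $l=i$. Assume $d>A\omega(r_i)$. Set $\Gamma_j=18N2^j/\varepsilon_j$, and define
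$$\rho_0=r_i,\qquad\xi_j=\omega(\rho_j)/\gamma,\qquad\rho_{j+1}=\Gamma_j\xi_j\rho_j/2.$$
Since $\omega$ is a multiple of $r^\alpha$, we have $\xi_{j+1}\leq(\Gamma_j\xi_j)^{1+\alpha}$. By induction,
$$\kappa^j\ln(\Gamma_j\xi_j)\leq\ln\xi_0+\sum_{k\leq j}\kappa^k\ln\Gamma_k\leq-\ln(c_NA)+C.$$
Fix $A$ so large that the right hand side is negative. Then $\rho_{j+1}\leq\rho_j/2$, and (\ref{push}) holds for $(s_j,h_j)$ with $r=\rho_j$ and $r'=\rho_{j+1}$. Lemma \ref{fine} gives $S(\sigma_*,\rho_j)$ for every $j$. Since $\psi(\rho_j)/\rho_{j+1}\leq2^{-j}$, we have (\ref{goal}). The claim is proved.\\

d) Fix $r_0$ so that $(A+8)(\sum_k\theta_k)^2<1/8$. Since $u$ is positive and continuous, $S(\sigma,r_0)$ holds for all small $\sigma$. By Lemma \ref{P} and (P), we can choose $w$ such that $\phi'(0)\leq\overline\sigma$ and $S(\phi'(0),r_0)$ holds. Call a pair $(y,i)$ admissible if
$$S(\phi'(y),r_i)\mbox{ holds}\quad\mbox{and}\quad-(A+8)(\theta_0+\dots+\theta_{i-1})^2\leq y\leq0.$$
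Thus $(0,0)$ is admissible, and $y>-1/8$ for every admissible pair.

Suppose that (\ref{goal}) fails, and let $(y,i)$ be admissible. Set $\sigma=\phi'(y)$, and let $d$ be the largest number in $[0,1/8]$ such that $\phi'\geq\sigma/4$ on $(y-d,y)$. By Lemma \ref{cone} and the claim, (\ref{alt}) holds for some $l\geq i$; if $d=0$, take $l=i$. In particular $d<1/8$, so that $\phi'<\sigma/4$ to the left of $y-d$. Set $y'=y-d-8\omega(r_l)$. Lemma \ref{coarse}, applied to $S(\sigma/2,r_l)$, shows that $(y',l+1)$ is admissible, and $\phi'(y')\leq\phi'(y)/4$.

Iterating, we find admissible pairs with $\phi'(y)$ arbitrarily small. This is impossible, because $\phi'(y)\geq\phi'(-1/8)>0$.
\endproof

\section{A necessary condition for Hopf's Lemma to follow from the Strong Maximum Principle}

In this section $f\in C^1([0,+\infty))\cap C^2((0,+\infty))$ is a superlinear function satisfying (R), with $f(0)=f'(0)=0$ and $f''>0$. We set $\nu=(0,1)$ and
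$$L_f(p)=f(H(p)),\qquad H(p)=|p|+|p'|.$$
The norm $H$ has a strictly convex unit ball. Hence $L_f$ satisfies (L), and $L_f(s\nu)=f(s)$ for $s\geq0$.

\begin{theorem}\label{nec}
The Strong Maximum Principle holds for $L_f$. Moreover:

i) if Hopf's Lemma holds for $L_f$, $\nu$ and $\omega(r)=r^\alpha$, then $f$ satisfies $(B_\alpha)$;

ii) if $f''\leq Cf/s^2$ on $(0,1)$, and Hopf's Lemma holds for $L_f$, $\nu$ and $\omega$, then $\omega$ satisfies (\ref{half}).
\end{theorem}

Theorems \ref{suff} and \ref{nec} give the announced characterization.

\begin{corollary}\label{iff}
The following statements are equivalent:

i) every $L$ satisfying (L) and the Strong Maximum Principle, with $L(s\nu)=f(s)$ for $s\geq0$, satisfies Hopf's Lemma for $\nu$ and $\omega(r)=r^\alpha$;

ii) $L_f$ satisfies Hopf's Lemma for $\nu$ and $\omega(r)=r^\alpha$;

iii) $f$ satisfies $(B_\alpha)$.

\noindent If $s^2f''/f$ lies between two positive constants on $(0,1)$, the same is true for an arbitrary modulus $\omega$, with (\ref{half}) in place of iii).
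\end{corollary}

For example, let $L(p)=(|p|+|p'|)^2$, and let $\omega(r)=|\ln r|^{-2}$ near zero. Then $L$ is homogeneous and uniformly convex, and $\omega$ satisfies Dini's condition, but Hopf's Lemma fails.\\

The proof rests on a supersolution whose level sets are paraboloids with a flattened tip.

\begin{lemma}\label{super}
Let $\psi\in C^2((0,+\infty))$ be convex and strictly increasing, with $\psi(0^+)=0$. Let $V\in C^2((0,\sigma_1])$ be positive, with $V(0^+)=V'(0^+)=0$ and
\begin{equation}\label{ode}
V''(\sigma)\geq\psi^{-1}\Big(\frac{V(\sigma)}\sigma\Big)\frac{f''(\sigma)}{f'(\sigma)}.
\end{equation}
Let $\Sigma$ be the inverse of the increasing function $V(\sigma)/\sigma$, and let $y_1=V(\sigma_1)/\sigma_1$. Then
$$u(x,y)=\max\{\sigma y-V(\sigma):\ \Sigma(\psi(|x|))\leq\sigma\leq\sigma_1\}$$
is a positive $C^1$ supersolution for $L_f$ in $\{\psi(|x|)<y<y_1\}$. As $X\to0$, we have $\nabla u\to0$ and $u=o(y)$.
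\end{lemma}

\proof
Set $\rho=|x|$, $\varsigma(y)=(V')^{-1}(y)$ and $R(y)=\psi^{-1}(V(\varsigma)/\varsigma)$.

a) For $\rho<R(y)$ the maximum is attained at $\varsigma(y)$, and $\nabla u=\varsigma\nu$. Since $\partial H(\nu)=\{(\xi,1):|\xi|\leq1\}$, the field $q=f'(\varsigma)(-x/R(y),1)$ belongs to $\partial L_f(\nabla u)$. By (\ref{ode}),
$$\dv q=\frac{f''(\varsigma)}{V''(\varsigma)}-(N-1)\frac{f'(\varsigma)}{R(y)}\leq0.$$

b) For $\rho>R(y)$ we have $u=F(\psi(\rho),y)$, where $F(b,y)=\Sigma(b)(y-b)$. With $\sigma=\Sigma(b)$, we have $b<y<V'(\sigma)$ and
$$F_b=\sigma\,\frac{y-V'(\sigma)}{V'(\sigma)-b}\in(-\sigma,0),\qquad\Big(\frac1\Sigma\Big)'(b)=-\frac1{\sigma V'(\sigma)-V(\sigma)}.$$
Thus $1/\Sigma$ is convex, that is, $\Sigma''\leq2\Sigma'^2/\Sigma$. It follows that $F_{bb}\leq2F_b\Sigma'/\Sigma$. Since $\psi$ is convex,
$$u_\rho<0<u_y,\qquad u_{yy}=0,\qquad u_{\rho y}>0,\qquad u_{\rho\rho}u_y\leq2u_\rho u_{\rho y}<0.$$
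Let $n=\nabla H(\nabla u)=\nabla u/|\nabla u|-(x/\rho,0)$. Its components satisfy $n_\rho<0<n_y$. Therefore
$$\langle D^2u\,n,n\rangle=u_{\rho\rho}n_\rho^2+2u_{\rho y}n_\rho n_y\leq0,$$
$$\dv n=\frac{u_y(u_{\rho\rho}u_y-2u_\rho u_{\rho y})}{|\nabla u|^3}+(N-2)\frac{n_\rho}\rho\leq0.$$
So $q=f'(H(\nabla u))\,n$ satisfies $\dv q=f''\langle D^2u\,n,n\rangle+f'\dv n\leq0$.

c) On the $C^1$ surface $\rho=R(y)$ we have $F_b=0$, so that $\nabla u$ and $q$ are continuous across it. Hence $\dv q\leq0$ in the sense of distributions. The remaining statements follow from the formulas above and from $u\leq y\,\varsigma(y)$.
\endproof

\proof[Proof of Theorem \ref{nec}]
a) Let $H^\circ$ be the dual norm. The function
$$v(X)=\int_{H^\circ(X-X_0)}^R(f')^{-1}(\varepsilon t^{1-N})\,dt$$
is a solution for $0<H^\circ(X-X_0)<R$, because the divergence free field $-\varepsilon(X-X_0)/H^\circ(X-X_0)^N$ belongs to $\partial L_f(\nabla v)$. Let $u\geq0$ be a supersolution with $u(X_0)>0$. Comparing with $v$ on a ring, for small $\varepsilon$, we see that $u$ is positive on every $H^\circ$-ball centered at $X_0$ and compactly contained in $\Omega$. The Strong Maximum Principle follows.\\

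b) We prove ii). Suppose that (\ref{half}) fails. Set $\psi(r)=\int_0^rt^{-1}\int_0^t\omega(\tau)\,d\tau\,dt$. This function is convex and $C^2$ on $(0,+\infty)$, and $r\omega(r)/4\leq\psi(r)\leq r\omega(r)$. Moreover,
$$\int_0\Big(\int_0^a\psi^{-1}\Big)^{-1/2}da\geq\int_0\frac{da}{\sqrt{a\psi^{-1}(a)}}=\int_0\frac{\psi'(r)\,dr}{\sqrt{r\psi(r)}}\geq\frac12\int_0\frac{\sqrt{\omega(r)}}r\,dr=\infty.$$
Hence the equation $\dot a=(2C\int_0^a\psi^{-1})^{1/2}$ has a positive solution on $(-\infty,0]$, tending to zero at $-\infty$. The function $V(\sigma)=\sigma a(\ln\sigma)$ satisfies $\sigma V''=\dot a+\ddot a\geq C\psi^{-1}(a)$. Since $f''/f'\leq C/\sigma$, Lemma \ref{super} applies, and Hopf's Lemma fails.\\

c) We prove i). Let $\psi(r)=r^{1+\alpha}$ and $\kappa=1/(1+\alpha)$. On non negative functions on $[0,1]$ consider the monotone operator
$$\mathcal TV(\sigma)=2\int_0^\sigma(\sigma-t)\Big(\frac{V(t)}t\Big)^\kappa\frac{f''(t)}{f'(t)}\,dt.$$
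For small $\varepsilon_k>0$, the function $W_k=\varepsilon_k((\sigma-2^{-k})^+)^{2/(1-\kappa)}$ satisfies $W_k\leq\mathcal TW_k$. Set $V_0=0$ and $V_k=\mathcal T\max\{V_{k-1},W_k\}$. By induction, $V_k\geq\max\{V_{k-1},W_k\}$. Thus $V_k$ is convex, vanishes near zero, and satisfies $V_k''\leq2(V_k/\sigma)^\kappa f''/f'$. The increasing limit $V$ is positive on $(0,1]$, and $V=\mathcal TV$.

If $V$ is finite at some point of $(0,1]$, then near zero
\begin{equation}\label{V2}
V>0,\qquad V(0^+)=V'(0^+)=0,\qquad V''=2\,(V/\sigma)^\kappa f''/f',
\end{equation}
and Lemma \ref{super} shows that Hopf's Lemma fails. It remains to prove that $(B_\alpha)$ holds when $V\equiv+\infty$ on $(0,1]$.\\

d) Fix $\sigma\in(0,1]$, and choose $k$ with $V_k(\sigma)\geq\sigma$. Set $Z=\sigma V_k/V_k(\sigma)$ and $a(t)=Z(t)/t$. Then $a$ is continuous, non decreasing and zero near the origin; $a(\sigma)=1$; and $Z''\leq2a^\kappa f''/f'$. By (R), there is $K>1$ such that $\D(s,s/K)\geq f(s)/2$ on $(0,1]$. Below, $C$ depends only on $\alpha,m_1,m_2$.

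Let $s\leq\sigma$ be such that $a(s)>0$. Set $t_0=s/(2K)$ and
$$\Lambda=\max_{t_0\leq t\leq s}\ a(t)^\kappa\,\frac{\D(s,t)}{f(s)}\in(0,1].$$
By convexity, $Z(t_0)+Z'(t_0)(s-t_0)\leq2KZ(2t_0)=2s\,a(s/K)\leq4s\Lambda$. By (R), $sf'(t_0)\geq f(s)/C$. Taylor's formula therefore gives
$$a(s)\leq4\Lambda+\frac C{f(s)}\int_{t_0}^s(s-\tau)\,a(\tau)^\kappa f''(\tau)\,d\tau.$$
Write $a^\kappa=\int_0^1\mathbf 1_{\{a^\kappa>\lambda\}}\,d\lambda$. The set $\{a^\kappa>\lambda\}\cap(t_0,s)$ is either empty or an interval $(t,s)$ with $a(t)^\kappa\geq\lambda$. On this interval the integral of $(s-\tau)f''(\tau)$ is $\D(s,t)\leq f(s)\min\{1,\Lambda/\lambda\}$. Hence $a(s)\leq C\Lambda\ln(e/\Lambda)$. Setting $b(s)=\ln(e/a(s))$, we obtain
\begin{equation}\label{lam}
\ln(1/\Lambda)\leq b(s)+\ln b(s)+C.
\end{equation}

e) Set $\sigma_0=\sigma$, and let $\sigma_{j+1}$ be a point where the maximum $\Lambda$ is attained for $s=\sigma_j$. Then $\sigma_j/(2K)\leq\sigma_{j+1}<\sigma_j$ and $a(\sigma_{j+1})>0$. Since $a$ vanishes near zero, the sequence has a positive limit. With $b_j=b(\sigma_j)\geq1$, inequality (\ref{lam}) gives
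$$\kappa b_{j+1}+\ln\frac{f(\sigma_j)}{\D(\sigma_j,\sigma_{j+1})}\leq b_j+\ln b_j+C.$$
In particular $b_{j+1}\leq Cb_j$, and since $b_0=1$, we have $\ln b_j\leq Cj$. By (R), also $\ln(f(\sigma)/f(\sigma_j))\leq Cj$. Multiply the displayed inequality by $\kappa^j$ and sum over $j$. The terms $\kappa^jb_j$ telescope, and we find
$$\mathcal B_\alpha(\sigma)\leq1+C\sum_j(j+1)\kappa^j.$$
This bound does not depend on $\sigma$.
\endproof

\section{The failure of Hopf's Lemma in a ball}

The Lagrangian $L_f$ is not differentiable on the normal ray. We show that smoothness does not restore Hopf's Lemma.

\begin{theorem}\label{ball}
There is a strictly convex $L\in C^1(\R^N)\cap C^\infty(\R^N\setminus\{0\})$, with
$$|p|^2/8\leq L(p)\leq6|p|^2\quad\mbox{and}\quad D^2L(p)>0\mbox{ for }p\neq0,$$
having the following properties. The Strong Maximum Principle holds. There are a ball $B$, a point $z\in\partial B$, and a Lipschitz solution $w$ to (\ref{eq}), positive in $B$, such that $w(X)=o(|X-z|)$ as $X\to z$.
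\end{theorem}

\proof
a) Set $\varepsilon_k=\exp(-8^{k+1})$ for $k\geq0$. Choose $f$, smooth on $(0,+\infty)$, with $f(0)=0$, $f''>0$, $f'(s)=s$ for $s\geq1$, and
$$f'(2^{-k})=2^{-k},\qquad f'(2^{-k-1}+\varepsilon_k)=2^{-k}-\varepsilon_k.$$
Then $s/2\leq f'\leq2s$, so that $s^2/4\leq f\leq sf'-f'^2/4\leq\frac78sf'$. Thus (R) holds.

The point $2^{-k-1}+\varepsilon_k$ divides $[2^{-k-1},2^{-k}]$ into two closed pieces, and $\D(s,t)\leq\varepsilon_k$ if $t<s$ lie in the same piece. Take a sequence as in (\ref{B}), with $\sigma\leq2^{-k_0}$. Since its limit is positive, there is a first $j$ such that $\sigma_j$ and $\sigma_{j+1}$ lie in one piece, say of $[2^{-k-1},2^{-k}]$. Then $k\geq k_0$, $j\leq2k+1$ and $f(\sigma)\geq4^{-k-2}$. The $j$-th term of the series for $\alpha=1$ is at least $2^{-2k-1}(8^{k+1}-(k+2)\ln4)\geq2^{k_0}$. Hence $(B_1)$ fails.\\

b) By the proof of Theorem \ref{nec}, there is $V$ satisfying (\ref{V2}) with $\kappa=1/2$. For $1/2\leq c\leq1$, the pair $(c\,r^2,cV)$ satisfies (\ref{ode}). Lemma \ref{super} gives supersolutions for $L_0=L_f$,
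$$u_c(x,y)=\max\{\sigma y-cV(\sigma):\ \Sigma(|x|^2)\leq\sigma\leq\sigma_1\}.$$
Fix a ball $B$, with center on the positive $y$-axis and $z=0\in\partial B$, such that $\overline B\setminus\{0\}\subset\{|x|^2<y<y_1/2\}$. On $\overline B\setminus\{0\}$ the functions $u_c$ are positive and strictly decreasing in $c$.

Fix a smooth non-zero datum $\beta$ with $0\leq\beta\leq u_1$ on $\partial B$, and let $w[L]$ be the corresponding minimizer for a Lagrangian $L$ satisfying (L). These minimizers are equi-Lipschitz. By lower semicontinuity and uniqueness, $w[L_k]\to w[L]$ uniformly whenever $L_k\to L$ locally uniformly.\\

c) Set $T_0=\emptyset$, $T_k=\{2^{-k}\leq|p|\leq2^k\}$ for $k\geq1$, and $c_k=(1+2^{-k})/2$. We construct convex Lagrangians $L_k$, locally uniformly convex outside the origin, such that
\begin{equation}\label{ind}
L_k\mbox{ is smooth near }T_k,\qquad L_k=L_0\mbox{ for }|p|\leq2^{-k-1},\qquad w[L_k]\leq u_{c_k}.
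\end{equation}
For $k=0$, (\ref{ind}) follows from Lemma \ref{comp}. Local uniform convexity follows from
$$D^2L_0\geq f''\,\nabla H\otimes\nabla H+f'\,D^2|p|,\qquad\langle\nabla H,p\rangle\geq|p|.$$

Given $L_k$, we use Richberg's gluing device \cite{r}. Let $\chi$ be smooth, equal to $1$ near the closure of $T_{k+1}\setminus T_k$, and equal to $-1$ outside a compact set $\mathcal K\subset\{|p|>2^{-k-2}\}$. For $k\geq1$ we take $\mathcal K$ disjoint from $T_{k-1}$. Let $\tilde L$ be a mollification of $L_k$ that is within $\eta/2$ of $L_k$ near $\mathcal K$. Define $L_{k+1}$ to be $L_k$ outside $\mathcal K$, and, near $\mathcal K$, a regularized maximum of $L_k$ and $\tilde L+\eta\chi$ that equals the maximum when these differ by at least $\eta/2$. For small $\eta$, the function $L_{k+1}$ is convex, is locally uniformly convex outside the origin, and has the first two properties in (\ref{ind}). Moreover, $L_{k+1}\to L_k$ uniformly as $\eta\to0$, so we can require $|L_{k+1}-L_k|\leq2^{-k-2}L_0$.

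Choose $\delta>0$ such that $|\nabla u_{c_{k+1}}|<2^{-k-2}$ in $B\cap\{y<\delta\}$. In this set $u_{c_{k+1}}$ is a supersolution for $L_{k+1}$, whatever $\eta$ is. On the compact set $\overline B\cap\{y\geq\delta\}$ we have $w[L_k]\leq u_{c_k}<u_{c_{k+1}}$. Hence $w[L_{k+1}]\leq u_{c_{k+1}}$ there, if $\eta$ is small. By Lemma \ref{comp}, the same holds in $B\cap\{y<\delta\}$. This completes the induction.\\

d) On each compact subset of $\R^N\setminus\{0\}$ the sequence $L_k$ is eventually constant. Its limit $L$ satisfies $L_0/2\leq L\leq3L_0/2$ and has the stated regularity. Since $L$ has quadratic growth, the weak Harnack inequality of \cite{dt} gives the Strong Maximum Principle. So $w=w[L]$ is positive in $B$, while $w\leq u_{1/2}=o(y)$.
\endproof

\section{A necessary and sufficient condition for equation (\ref{eqg})}

Equation (\ref{eqg}) corresponds to $L(p)=|p'|^2/2+F(p_N)$, where $F''(s)=g(s^2)$ and $F(0)=F'(0)=0$. In this section the coordinates are those of (\ref{eqg}), with $y=x_N$.

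\begin{theorem}\label{thg}
Let $g$ be continuous and non decreasing, with $0<g(t)\leq1$ and $g(2t)\leq Cg(t)$ for $t>0$. The following statements are equivalent for (\ref{eqg}):

i) $\int_0^1\sqrt{g(t)}\,dt/t=\infty$;

ii) the Strong Maximum Principle holds;

iii) Hopf's Lemma holds for all normals, under the interior ball condition;

iv) Hopf's Lemma holds for all normals and all moduli satisfying (\ref{half}).
\end{theorem}

In particular, for $g(t)=|\ln t|^{-k}$ near zero, Hopf's Lemma holds under the interior ball condition exactly when $k\leq2$.

\proof
a) On every ray, (R) holds and $f''\geq cf/s^2$. By Corollary \ref{equiv}, statements ii), iii) and iv) are equivalent.

For $K>0$, consider the increasing solutions to $g(U'^2)U''=KU$ given by the first integral $\int_0^{U'}sg(s^2)\,ds=KU^2/2$, as in \cite{ps,v}. The left hand side is comparable to $U'^2g(U'^2)$. Hence, with $s=U'$, the element $dy=g(s^2)\,ds/(KU)$ is comparable to $\sqrt{g(s^2)}\,ds/s$. So $U$ reaches zero at a finite value of $y$ if and only if i) fails.\\

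b) Suppose that i) fails, and take $K=2(N-1)$. We may assume that $U=0$ for $y\leq0$ and $U>0$ for $y>0$. For $|x|<1$, the $C^1$ function $u=U(y)(1-|x|^2)$ satisfies $g(u_y^2)u_{yy}\leq KU=-\Delta_xu$. Thus ii) fails.\\

c) Suppose that i) holds. Set $\chi=((1-|x|^2)^+)^2$ and $w=U(y)\chi(x)$. We have $\Delta\chi\geq-4(N-1)$ everywhere, and $\Delta\chi\geq0$ where $0<\chi\leq c_0=4/(N+1)^2$. Where $\chi\geq c_0$, the doubling property gives $g(w_y^2)w_{yy}\geq cKU$, with $c>0$ independent of $K$. For large $K$, Lemma \ref{ext} shows that $w$ is a subsolution. Translating $U$, we obtain (P) for the normals $\pm e_N$. By Theorem \ref{suff}, Hopf's Lemma holds in balls for these normals.

Suppose that ii) fails. Then there are a supersolution $u\geq0$ and a closed ball, of center $X_0=(x_0,y_0)$ and radius $R$, that meets $\{u=0\}$ at exactly one point $z$, lying on its boundary. If the normal at $z$ is $\pm e_N$, then (\ref{hopf}) holds at $z$. Otherwise $|x-x_0|$ is bounded below near $z$. Since $g\leq1$, Hopf's barrier $\varepsilon(e^{-\lambda|X-X_0|^2}-e^{-\lambda R^2})$ is then a subsolution near $z$ for large $\lambda$. For small $\varepsilon$ it lies below $u$ there, and (\ref{hopf}) holds again. In both cases we contradict Lemma \ref{corner}.
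\endproof

\end{document}
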